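\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@theorem\c@equation
\makeatother

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}

\title[The normalizer problem and abelian Sylow $2$-subgroups]{The normalizer problem for groups with abelian Sylow $2$-subgroups}
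\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ has the normalizer property if every automorphism of $G$ induced by
a unit of the integral group ring is inner. Finite groups without this property
are known to exist. We prove Mazur's conjecture that it holds for every finite
group with abelian Sylow $2$-subgroups. The proof rests on a second result: in
a finite group $X$ with abelian Sylow $2$-subgroups, a subgroup $G$ of index
$2$ is a direct factor if and only if $X$ has twice as many conjugacy classes
and twice as many real conjugacy classes as $G$. The first result extends to
locally finite groups and to rings of totally real algebraic integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $U(\ZZ G)$ be the group of units of its integral
group ring. The normalizer of $G$ in $U(\ZZ G)$ contains $G$ and the central
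units, and $G$ is said to have the \emph{normalizer property} if these generate
it. Equivalently, each automorphism of $G$ which becomes inner in $\ZZ G$ is
already inner in $G$. The normalizer problem \cite[Problem~43]{Sehgal1993} asks
which groups have this property. It gained importance when Mazur
\cite{Mazur1995} connected it with the isomorphism problem for integral group
rings. Hertweck's counterexample to the isomorphism problem is built on a
metabelian group of order $2^{25}\cdot 97^2$ for which the normalizer property
fails \cite{Hertweck2001a}.

For finite groups the problem belongs to the prime $2$. By a lemma of Coleman
\cite{Coleman1964}, an automorphism induced by a unit agrees on each Sylow
subgroup with an inner automorphism. By an observation of Krempa, its square is
inner. Jackowski and Marciniak \cite{JackowskiMarciniak1987} went on to prove the
normalizer property for groups with a normal Sylow $2$-subgroup. Mazur
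\cite{Mazur1999} proved it for groups with a Sylow $2$-subgroup of order $2$,
and the assertion that it holds whenever the Sylow $2$-subgroups are abelian is
known as Mazur's conjecture; see also \cite{Hertweck2001c}. Our main result is
that the conjecture is true.

\begin{theorem}[Group ring version]\label{T:main-ring}
If $G$ is a finite group with abelian Sylow $2$-subgroups, then
\[
N_{U(\ZZ G)}(G) = G \cdot Z(U(\ZZ G)).
\]
\end{theorem}

We obtain this from a statement in which units do not appear. Write $k(G)$ for
the number of conjugacy classes of a finite group $G$, and $k_r(G)$ for the
number of those which are real, that is, closed under inversion.

\begin{theorem}[Character version]\label{T:main-char}
Let $X$ be a finite group with abelian Sylow $2$-subgroups, let $G$ be a
subgroup of index $2$, and let $\psi$ be the linear character of $X$ with
kernel $G$. The following are equivalent.
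\begin{enumerate}
\item[(a)] $X = G \times \gen{z}$ for some involution $z$.
\item[(b)] $\chi\psi \neq \chi$ and $\chi\psi \neq \bar\chi$ for each
$\chi \in \Irr(X)$.
\item[(c)] $k(X) = 2k(G)$ and $k_r(X) = 2k_r(G)$.
\end{enumerate}
\end{theorem}

The same theorem gives the following more general form of
Theorem~\ref{T:main-ring}.

\begin{theorem}[Locally finite version]\label{T:main-lf}
Let $G$ be a locally finite group whose finite $2$-subgroups are abelian, and
let $R$ be a ring of totally real algebraic integers. Then
\[
N_{U(RG)}(G) = G \cdot Z(U(RG)).
\]
\end{theorem}

Several cases of Theorem~\ref{T:main-ring} were known. Marciniak and Roggenkamp
\cite{MarciniakRoggenkamp2001} treated metabelian groups. Hertweck treated
groups with cyclic Sylow $2$-subgroups \cite{Hertweck2002} and some further
special cases \cite{Hertweck2001c}. Zheng and Guo \cite{ZhengGuo2021} treated
groups whose Sylow subgroups of odd order are cyclic. As far as we know, the
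conjecture was open even for solvable groups. There are also results for
particular nonabelian Sylow $2$-subgroups, for example dihedral and generalized
quaternion \cite{Hertweck2002} and wreathed \cite{Aragona2026}; these are
independent of ours.

The usual way to verify the normalizer property is to show that the outer
automorphisms which preserve all conjugacy classes and satisfy the conclusion
of Coleman's lemma form a group of odd order; see
\cite{HertweckKimmerle2002,Hertweck2002}. This cannot prove
Theorem~\ref{T:main-ring}, as Section~\ref{S:compare} shows. Indeed, Hertweck
\cite{Hertweck2001c} found a group with abelian Sylow subgroups and a noninner
automorphism which becomes inner in the group ring over the ring of all
algebraic integers. So the words ``totally real'' cannot be removed from
Theorem~\ref{T:main-lf}, and any proof has to use some special feature of the
coefficients. In ours, this feature enters as the condition
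$\chi\psi \neq \bar\chi$.

We start from the method used by Glauberman and Lynd
\cite[Theorem~5.1]{GlaubermanLynd2021} to compare automorphisms of a finite
group with those of its linking system, a method which goes back to
\cite{Glauberman1966b}. They modify an automorphism until it centralizes a
Sylow subgroup, adjoin it to the group, and apply the $Z_p^*$-theorem in the
larger group. Here the automorphism comes from a unit $u$. We adjoin it as an
element $t$, choosing the extension so that $ut^{-1}$ is a central unit fixed
by the antipode. The existence of this unit yields condition (b) of
Theorem~\ref{T:main-char}, and the $Z^*$-theorem then finishes the proof when
there is no nontrivial normal subgroup of odd order.

Normal subgroups of odd order are excluded by hypothesis in
\cite[Theorem~5.1]{GlaubermanLynd2021}, and they are the main difficulty here.
Clifford theory, which was applied to the normalizer problem in
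\cite{Hertweck2001c}, reduces this difficulty to a question about centers of
vector stabilizers. We answer that question in Theorem~\ref{T:module}. Apart
from textbook material, the proofs depend only on the $Z^*$-theorem and the Odd
Order Theorem. In particular, they do not use the classification of simple
groups with abelian Sylow $2$-subgroups.

Section~\ref{S:prelim} contains preliminary lemmas.
Theorem~\ref{T:main-char} is proved in Section~\ref{S:central}, and
Theorems~\ref{T:main-ring} and~\ref{T:main-lf} are deduced from it in
Section~\ref{S:rings}. Section~\ref{S:compare} gives examples.

\subsection*{Terminology and notation}
Groups are finite except in the proof of Theorem~\ref{T:main-lf}. We write
$O(X)$ for the largest normal subgroup of $X$ of odd order, and $O_2(X)$ for the
largest normal $2$-subgroup. For an abelian $2$-group $T$, the subgroup
$\Omega_1(T)$ consists of the elements of order at most $2$. The set of
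irreducible complex characters of $X$ is $\Irr(X)$, and $\bar\chi$ is the
complex conjugate of $\chi$. For an element $w = \sum_x w_x x$ of a group ring,
$\supp(w)$ is the set of those $x$ with $w_x \neq 0$, the augmentation is
$\varepsilon(w) = \sum_x w_x$, and the antipode is $w^* = \sum_x w_x x^{-1}$.
The antipode is linear over the coefficient ring and reverses products.

\section{Signed groups}\label{S:prelim}

We shall pass often to subgroups and quotients, so it is convenient to carry
along the character $\psi$ in place of its kernel.

\begin{definition}\label{D:signed}
A \emph{signed group} is a finite group $X$ together with a homomorphism
$\psi \colon X \to \{\pm 1\}$. An element $x$ is \emph{negative} if
$\psi(x) = -1$. The signed group is \emph{separated} if
$\chi\psi \notin \{\chi, \bar\chi\}$ for every $\chi \in \Irr(X)$.
\end{definition}

Subgroups of $X$, and quotients of $X$ by normal subgroups contained in
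$\ker\psi$, are regarded as signed groups in the evident way. Conjugates of
negative elements are negative.

\subsection{Involutions}

\begin{lemma}\label{L:inv}
Let $H$ be a signed group with abelian Sylow $2$-subgroups.
\begin{enumerate}
\item[(a)] Every $2$-element of $H$ centralizes $O_2(H)$. If an elementary
abelian normal $2$-subgroup $E$ of $H$ contains a negative element, then so
does $E \cap Z(H)$.
\item[(b)] If a subgroup $D$ contains a negative involution and is normalized
by a $2$-subgroup $A$, then some negative involution in $D$ centralizes $A$.
When $A$ is a Sylow $2$-subgroup of $H$, this involution lies in $A$.
\item[(c)] If $a$ is an involution outside $O_2(H)$, then $a$ has a conjugate
$a'$ such that $y = (aa')^2$ is a nonidentity element of odd order. This
element is inverted by $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (a) holds because $O_2(H)$ lies in every Sylow
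$2$-subgroup. It follows that a negative element of $E$ has an odd number of
conjugates. Their product lies in $E \cap Z(H)$ and is negative.

For (b), let $P$ be a Sylow $2$-subgroup of $DA$ containing $A$. Then $P \cap D$
is a Sylow $2$-subgroup of $D$, so it contains a negative involution. This
involution centralizes $A$ because $P$ is abelian. If $A$ is Sylow in $H$, then
$P = A$.

In (c), the conjugates of $a$ do not generate a $2$-group, so one of them,
$a'$, does not commute with $a$. Thus $y \neq 1$. The dihedral group
$\gen{a,a'}$ has abelian Sylow $2$-subgroups, so the order of $aa'$ is not
divisible by $4$. Hence $y$ has odd order.
\end{proof}

We shall use the $Z^*$-theorem in the following form.

\begin{theorem}[Glauberman \cite{Glauberman1966}]\label{T:Zstar}
Let $T$ be a Sylow $2$-subgroup of a finite group $X$, and let $t \in T$ be an
involution which is conjugate in $X$ to no other element of $T$. Then
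$tO(X) \in Z(X/O(X))$.
\end{theorem}

Recall also that if $T$ is an abelian Sylow $2$-subgroup of $X$, then elements
of $T$ which are conjugate in $X$ are conjugate in $N_X(T)$, by Burnside's
fusion lemma. In this situation the transfer $\tau \colon X \to T$ is a
homomorphism, and
\begin{equation}\label{E:transfer}
\tau(x) = \prod_i g_i x^{n_i} g_i^{-1}, \qquad \sum_i n_i = |X:T|,
\end{equation}
for suitable elements $g_i \in X$ and positive integers $n_i$ depending on $x$.

\begin{lemma}\label{L:modO}
Let $X$ be a separated signed group with abelian Sylow $2$-subgroups. Then $X$
has a negative involution whose image in $X/O(X)$ is central.
\end{lemma}

\begin{proof}
Let $T$ be a Sylow $2$-subgroup, and suppose first that $\psi$ is trivial on
$\Omega_1(T)$. The linear characters of $T$ with this property are exactly the
squares, so $\psi|_T = \mu^2$ for some $\mu \in \Irr(T)$. Set
$\lambda = \mu \circ \tau$. By \eqref{E:transfer}, we have
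$\lambda^2 = \psi \circ \tau = \psi^{|X:T|} = \psi$. Then $\lambda^4 = 1$ and
$\lambda\psi = \lambda^3 = \bar\lambda$, which is impossible in a separated
group.

So $\Omega_1(T)$ contains a negative element. By Lemma~\ref{L:inv}(a), applied
in $N_X(T)$, it contains a negative involution $t$ which is central in
$N_X(T)$. Burnside's lemma shows that $t$ is conjugate in $X$ to no other
element of $T$. Now apply Theorem~\ref{T:Zstar}.
\end{proof}

\subsection{Characters of split extensions}

Suppose that $X = M \rtimes H$ with $M$ abelian, and let $\lambda \in \Irr(M)$.
For $\theta \in \Irr(C_H(\lambda))$, the function
$mh \mapsto \lambda(m)\theta(h)$ is a character of $MC_H(\lambda)$. Write
$\chi_{\lambda,\theta}$ for the induced character of $X$. By
\cite[\S 8.2]{Serre1977}, each $\chi_{\lambda,\theta}$ is irreducible, every
irreducible character of $X$ has this form, and for fixed $\lambda$ the map
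$\theta \mapsto \chi_{\lambda,\theta}$ is injective. If $X$ is signed and
$M \leq \ker\psi$, then
\begin{equation}\label{E:twist}
\chi_{\lambda,\theta}\,\psi = \chi_{\lambda,\theta\psi}.
\end{equation}

\begin{lemma}\label{L:inherit}
Let $X$ be a separated signed group, and let $M \leq \ker\psi$ be a normal
subgroup.
\begin{enumerate}
\item[(a)] The quotient $X/M$ is separated.
\item[(b)] Suppose that $M$ is abelian, that $X = M \rtimes H$, and that some
$t \in Z(H)$ inverts every element of $M$. Then $C_H(\lambda)$ is separated for
each $\lambda \in \Irr(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Irr(X/M) \subseteq \Irr(X)$. For (b), fix
$\theta \in \Irr(C_H(\lambda))$. The complex conjugate of
$\chi_{\lambda,\theta}$ is induced from the character
$mh \mapsto \lambda(m^{-1})\bar\theta(h)$ of $MC_H(\lambda)$. Conjugation by
$t$ normalizes $MC_H(\lambda)$ and carries this character to
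$mh \mapsto \lambda(m)\bar\theta(h)$. Therefore
\[
\overline{\chi_{\lambda,\theta}} = \chi_{\lambda,\bar\theta}.
\]
If $\theta\psi$ were equal to $\theta$ or to $\bar\theta$, then by
\eqref{E:twist} the character $\chi_{\lambda,\theta}\,\psi$ would be equal to
$\chi_{\lambda,\theta}$ or to its complex conjugate. This contradicts the
hypothesis on $X$.
\end{proof}

\section{Central involutions in separated groups}\label{S:central}

In this section we prove Theorem~\ref{T:main-char}. Most of the work lies in
the next result, which says that if each vector stabilizer has a negative
central involution, then one involution serves for all vectors at once.

\begin{theorem}\label{T:module}
Let $H$ be a signed group with abelian Sylow $2$-subgroups, let $q$ be an odd
prime, and let $V$ be a finite $\FF_qH$-module. Assume that $Z(C_H(v))$ contains
a negative involution for every $v \in V$. Then $Z(H) \cap C_H(V)$ contains a
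negative involution.
\end{theorem}

\begin{proof}
Choose a counterexample with $|H| + |V|$ as small as possible. Set
$C = C_H(V)$, fix a Sylow $2$-subgroup $T$ of $H$, and set
$\Omega = \Omega_1(T)$. In Steps 1--3 we show that $\Omega$ acts on $V$ like a
group generated by commuting reflections, with $\psi$ in the role of the
determinant. In Steps 4 and 5 we rule out this configuration.

\step{1} We show that if $Y$ is a subgroup of $H$ not contained in
$Z(H) \cap C$, then
\[
D(Y) := C_H(Y) \cap C_H(C_V(Y))
\]
contains a negative involution. Consider the action of $C_H(Y)$ on $C_V(Y)$. If
$v \in C_V(Y)$, then $Y \leq C_H(v)$. So a negative involution in $Z(C_H(v))$
lies in $C_H(Y)$, and it is central in the stabilizer of $v$ in $C_H(Y)$. Thus
the pair $(C_H(Y), C_V(Y))$ satisfies the hypothesis of the theorem. By the
assumption on $Y$, either $C_H(Y) < H$ or $C_V(Y) < V$. The assertion now
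follows from minimality. Note for later use that $N_H(Y)$ normalizes $D(Y)$.

\step{2} We show that $C \leq Z(H)$ and that $C$ contains no negative
involution. If $C \nleq Z(H)$, then $D(C) = Z(C)$ contains a negative involution
by Step 1. Lemma~\ref{L:inv}(a), applied to $\Omega_1(O_2(Z(C)))$, gives a
negative involution in $Z(H) \cap C$, contrary to the choice of $(H,V)$. Hence
$C \leq Z(H)$, and the second assertion follows from that same choice.

\step{3} We determine the action of $\Omega$. For a homomorphism
$x \colon \Omega \to \{\pm 1\}$, let
\[
V_x = \{v \in V \mid bv = x(b)v \text{ for all } b \in \Omega\},
\]
and call $x$ a \emph{weight} if $V_x \neq 0$. Since $q$ is odd, $V$ is the
direct sum of the subspaces $V_x$. The intersection of the kernels of the
weights is $B := \Omega \cap C$, and $\psi$ is trivial on $B$ by Step 2. So
$\psi|_\Omega$ is a product of weights. Choose an expression
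\[
\psi|_\Omega = x_1 x_2 \cdots x_n
\]
as a product of as few weights as possible. The hypothesis for $v = 0$ gives a
negative involution in $Z(H)$, and this lies in $\Omega$, so $n \geq 1$. No
nonempty subproduct of $x_1 \cdots x_n$ is trivial, since it could be deleted.
Thus $x_1, \dots, x_n$ are independent in the elementary abelian group
$\Irr(\Omega)$.

Let $B_1$ be the intersection of the kernels of $x_1, \dots, x_n$, so that
$B \leq B_1$. Suppose that $B_1 \neq B$. Then $B_1 \nleq C$, so $D(B_1)$
contains a negative involution by Step 1. As $T$ normalizes $D(B_1)$,
Lemma~\ref{L:inv}(b) gives a negative involution $b \in D(B_1) \cap \Omega$.
Each $V_{x_i}$ lies in $C_V(B_1)$ and so is centralized by $b$. Hence
$x_i(b) = 1$ for all $i$, and $\psi(b) = 1$, a contradiction.

So $B_1 = B$, and every weight $x$ has the form $\prod_{j \in J} x_j$ for some
$J \subseteq \{1, \dots, n\}$. Then
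$\psi|_\Omega = x \prod_{j \notin J} x_j$, and the minimality of $n$ forces
$|J| \leq 1$. In other words, $x_1, \dots, x_n$ are the only nontrivial
weights. Writing $V_i = V_{x_i}$, we have
\[
V = C_V(\Omega) \oplus V_1 \oplus \cdots \oplus V_n,
\qquad V_i \neq 0 \text{ for all } i.
\]
For $b \in \Omega$, set $J(b) = \{j \mid x_j(b) = -1\}$. Then
\begin{equation}\label{E:J}
[V,b] = \bigoplus_{j \in J(b)} V_j
\qquad \text{and} \qquad \psi(b) = (-1)^{|J(b)|}.
\end{equation}
By independence, there are involutions $a_1, \dots, a_n \in \Omega$ with
$J(a_i) = \{i\}$. They generate $\Omega$ together with $B$.

\step{4} We show that some $a_i$ lies outside $O_2(H)$. Assume the contrary.
Since $B \leq Z(H)$ by Step 2, we then have $\Omega \leq O_2(H) \leq T$. So
$\Omega = \Omega_1(O_2(H))$ is normal in $H$, and by Sylow's theorem it contains
every involution of $H$. Choose $0 \neq v_i \in V_i$ for each $i$. By
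hypothesis, some negative involution $b$ fixes $v_1 + \cdots + v_n$. As
$b \in \Omega$, this means that $J(b) = \varnothing$, contrary to \eqref{E:J}.

\step{5} We reach a contradiction. Among the indices $i$ with
$a_i \notin O_2(H)$, choose one for which $\dim V_i$ is least, and write
$a = a_i$. Take $a'$ and $y = (aa')^2$ as in Lemma~\ref{L:inv}(c). Since $a$
inverts $y$ and $y^2 \neq 1$, we have $y \notin Z(H)$. By Step 1, the group
$D(\gen{y})$ contains a negative involution, and it is normalized by $a$. By
Lemma~\ref{L:inv}(b), it contains a negative involution $b$ commuting with $a$.
Now $T$ is a Sylow $2$-subgroup of $C_H(a)$. After conjugating $a'$, $y$, and
$b$ simultaneously by an element of $C_H(a)$, we may therefore assume that
$b \in \Omega$.

Set $J = J(b)$ and $W = [V,b]$. By \eqref{E:J}, $|J|$ is odd and $W \neq 0$.
The subspace $W$ is invariant under $a$ and $y$, because these elements commute
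with $b$. The involution $b$ acts as $-1$ on $W$ and centralizes $C_V(y)$, so
$C_W(y) = 0$. As $y$ has odd order, also $C_W(y^2) = 0$. Hence the linear map
\[
f = y - y^{-1} = y^{-1}(y^2 - 1)
\]
is bijective on $W$. Since $a$ inverts $y$, we have $af = -fa$. So $f$
interchanges the two eigenspaces $C_W(a)$ and $[W,a]$ of $a$ on $W$. In
particular, both are nonzero and they have the same dimension. By \eqref{E:J},
this says that $i \in J$, that $[W,a] = V_i$, and that
\[
\dim V_i = \sum_{j \in J - \{i\}} \dim V_j.
\]
Thus $|J| \geq 2$. As $|J|$ is odd, the sum has at least two terms.

Fix $j \in J - \{i\}$. Then $\dim V_j < \dim V_i$, so $a_j \in O_2(H)$ by the
choice of $i$. By Lemma~\ref{L:inv}(a), $a_j$ commutes with $a$ and with $a'$,
and hence with $y$. It follows that $f$ maps $V_j = [V,a_j]$ into itself. But
$V_j \leq C_W(a)$, so $f$ also maps $V_j$ injectively into $V_i$. Since
$V_j \neq 0$ and $V_i \cap V_j = 0$, this is the desired contradiction.
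\end{proof}

\begin{theorem}\label{T:separated}
A separated signed group with abelian Sylow $2$-subgroups has a negative
involution in its center.
\end{theorem}

\begin{proof}
Let $X$ be a counterexample of least order. By Lemma~\ref{L:modO}, we have
$O(X) \neq 1$. Let $M$ be a minimal normal subgroup of $X$ contained in $O(X)$.
Groups of odd order are solvable \cite{FeitThompson1963}, so $M$ is an
elementary abelian $q$-group for some odd prime $q$. Also $M \leq \ker\psi$.

By Lemma~\ref{L:inherit}(a) and minimality, $X/M$ has a negative central
involution. Since $|M|$ is odd, this is the image of a negative involution
$t \in X$. Set $H = C_X(t)$. The subgroup $M\gen{t}$ is normal in $X$, so
$X = MH$ by the Frattini argument. As $M$ is abelian, $M \cap H$ is normal in
$X$. It is not equal to $M$, since $t \notin Z(X)$. Hence $M \cap H = 1$. Thus
$X = M \rtimes H$, and the element $t \in Z(H)$ inverts every element of $M$.

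Regard $V = \Irr(M)$ as an $\FF_qH$-module. For each $\lambda \in V$, the group
$C_H(\lambda)$ is separated by Lemma~\ref{L:inherit}(b). It has abelian Sylow
$2$-subgroups and is smaller than $X$, so its center contains a negative
involution. Theorem~\ref{T:module} now provides a negative involution
$z \in Z(H)$ which centralizes $V$. Then $z$ centralizes $M$, so $z \in Z(X)$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main-char}]
Assume (a), and let $\chi \in \Irr(X)$. Then $\chi(z) = \pm\chi(1)$, so
$(\chi\psi)(z)$ differs from $\chi(z) = \bar\chi(z)$. This proves (b).
Conversely, (b) implies (a) by Theorem~\ref{T:separated}.

It remains to compare (b) with (c). Each $X$-invariant member of $\Irr(G)$ has
two extensions $\chi \neq \chi\psi$ to $X$. The other members of $\Irr(G)$ fall
into pairs, and each pair induces to one irreducible character $\chi$, which
satisfies $\chi = \chi\psi$. This accounts for all of $\Irr(X)$. So
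$k(X) = 2k(G)$ if and only if $\chi\psi \neq \chi$ for all $\chi \in \Irr(X)$.
Assume that this is the case. The restriction of $\chi$ to $G$ is real if and
only if $\bar\chi \in \{\chi, \chi\psi\}$. Thus the two extensions of a real
irreducible character of $G$ are either both real or complex conjugate to each
other, and the extensions of a nonreal character are nonreal. Since $k_r$ also
counts the real irreducible characters, $k_r(X) = 2k_r(G)$ if and only if
$\chi\psi \neq \bar\chi$ for all $\chi \in \Irr(X)$.
\end{proof}

\section{Passing to group rings}\label{S:rings}

We now apply Theorem~\ref{T:separated} to units. For
Theorem~\ref{T:main-ring} one needs only the cases $|X:N| = 2$ of
Proposition~\ref{P:coset} and $N = G$ of Proposition~\ref{P:finite}. The general
statements locate the conjugating element, and this is what allows us to treat
locally finite groups.

\begin{proposition}\label{P:coset}
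Let $X$ be a finite group with abelian Sylow $2$-subgroups, and let $N$ be a
normal subgroup. Suppose that $w$ is a central unit of $\CC X$ such that
$w^* = w$ and such that $\supp(w)$ lies in a single coset $Ns$. Then $Ns$
contains an element of $Z(X)$.
\end{proposition}

\begin{proof}
Let $T$ be a Sylow $2$-subgroup of $X$, set $Z = O_2(Z(X))$, and use a tilde for
images in $X/N$. The support of $w$ is nonempty and is closed under conjugation
and inversion. So $\tilde s$ is central in $\tilde X$ and $\tilde s^2 = 1$.
Assume, for a contradiction, that $\tilde s \notin \tilde Z$.

By \eqref{E:transfer}, the transfer $\tau \colon \tilde X \to \tilde T$ raises
each central element to a fixed odd power. It is therefore injective on the
central $2$-subgroup $\tilde Z\gen{\tilde s}$. Choose $\mu \in \Irr(\tilde T)$
which is trivial on $\tau(\tilde Z)$ but not on $\tau(\tilde s)$, and let
$\lambda$ be the inflation of $\mu \circ \tau$ to $X$. Then $\lambda$ is a linear
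character of $2$-power order, it is trivial on $NZ$, and $\lambda(s) = -1$. Set
\[
X_0 = \{x \in X \mid \lambda(x) = \pm 1\}, \qquad \psi = \lambda|_{X_0}.
\]
Thus $X_0$ is a signed group which is normal in $X$, and $X = X_0T$. The element
$w$ is central in $\CC X_0$. It is not a zero divisor, so it is a unit of
$\CC X_0$. Every element of its support is negative.

For $\chi \in \Irr(X_0)$, the element $w$ acts in a representation affording
$\chi$ as the nonzero scalar
\[
\omega_\chi(w) = \frac{1}{\chi(1)} \sum_{x} w_x \chi(x).
\]
We have $\omega_{\chi\psi}(w) = -\omega_\chi(w)$, whereas
$\omega_{\bar\chi}(w) = \omega_\chi(w^*) = \omega_\chi(w)$. Hence
$\chi\psi \notin \{\chi,\bar\chi\}$, and $X_0$ is separated. By
Theorem~\ref{T:separated}, there is a negative involution $z \in Z(X_0)$. It
lies in $O_2(X_0) \leq O_2(X)$, so it is centralized by $T$ as well as by $X_0$.
Thus $z \in Z$. But $\lambda$ is trivial on $Z$ and $\lambda(z) = -1$, a
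contradiction.
\end{proof}

For the rest of this section, $R$ is a ring of totally real algebraic integers.
The first two steps of the next proof are the arguments of Coleman and Krempa
mentioned in the introduction; see
\cite{Coleman1964,JackowskiMarciniak1987}. We include them because we need them
over $R$.

\begin{proposition}\label{P:finite}
Let $G$ be a finite group with abelian Sylow $2$-subgroups, let $N$ be a normal
subgroup, and let $u$ be a unit of $RG$ which normalizes $G$ and has support in
$N$. Then there is $n \in N$ such that $u^{-1}xu = n^{-1}xn$ for all $x \in G$.
\end{proposition}

\begin{proof}
Write $\sigma(x) = u^{-1}xu$, and let $S$ be a Sylow $2$-subgroup of $G$. We are
free to multiply $u$ by an element of $N$.

\step{1} We arrange that $\sigma$ is the identity on $S$. Since
$s^{-1}u\sigma(s) = u$ for $s \in S$, the group $S$ acts on $\supp(u)$ by
$x \mapsto s^{-1}x\sigma(s)$, and the coefficients of $u$ are constant on
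orbits. If there were no fixed point, then the unit $\varepsilon(u)$ would lie
in $2R$, which is absurd. So there is $x \in \supp(u) \subseteq N$ with
$\sigma(s) = x^{-1}sx$ for all $s \in S$. Replace $u$ by $ux^{-1}$.

\step{2} We show that $u^* = gu$ for some $g \in G$ which commutes with $u$.
For $x \in G$ we have $xu = u\sigma(x)$. Applying the antipode to this identity
for $x^{-1}$ gives
\begin{equation}\label{E:star}
u^*x = \sigma(x)u^*.
\end{equation}
Hence $xuu^* = uu^*x$ for all $x \in G$. So $uu^*$ is central, and $u^*$
commutes with $u$. Set $v = u^*u^{-1}$. Then $v^* = (u^*)^{-1}u = v^{-1}$, and
comparing coefficients of the identity in $vv^* = 1$ gives
$\sum_x v_x^2 = 1$. Every Galois conjugate of this equation is an equation in
real numbers, so all conjugates of each $v_x$ have absolute value at most $1$.
A nonzero algebraic integer has norm of absolute value at least $1$, so each
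$v_x$ is $0$ or $\pm 1$. Thus $v = \pm g$ for some $g \in G$. The sign is
positive because $\varepsilon(v) = 1$. Finally, $g = v$ commutes with $u$.

\step{3} We adjoin $\sigma$ to $G$. By Step 2, $\sigma(g) = g$. Substituting
$u^* = ug$ in \eqref{E:star} gives $\sigma^2(x) = gxg^{-1}$ for all $x \in G$.
These are the conditions for the existence of a group $X = G\gen{t}$ such that
\[
|X:G| = 2, \qquad t^{-1}xt = \sigma(x) \ \text{ for } x \in G,
\qquad t^2 = g^{-1}.
\]
By Step 1, the subgroup $S\gen{t}$ is abelian. It contains a Sylow $2$-subgroup
of $X$, so the Sylow $2$-subgroups of $X$ are abelian. The image of $u$ in
$R[G/N]$ is the scalar $\varepsilon(u)$, so $\sigma(x) \in xN$ for all
$x \in G$. In particular, $N$ is normal in $X$.

\step{4} We apply Proposition~\ref{P:coset} to the unit $w = ut^{-1}$ of
$\CC X$. Conjugation by $t$ agrees with conjugation by $u$ on $\CC G$. It follows
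that $t$ commutes with $u$ and that $w$ centralizes $G$. So $w$ is central.
Moreover,
\[
w^* = tu^* = tgu = t^{-1}u = w,
\]
and $\supp(w) \subseteq Nt^{-1}$. By Proposition~\ref{P:coset}, there is
$n \in N$ with $nt^{-1} \in Z(X)$. Then $n$ and $t$ induce the same
automorphism of $G$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main-ring} and~\ref{T:main-lf}]
In each case the right-hand side is clearly contained in the left. If $G$ is
finite and $u$ normalizes $G$, then Proposition~\ref{P:finite} with $N = G$
gives $n \in G$ such that $un^{-1}$ is central. This proves
Theorem~\ref{T:main-ring}.

Now let $G$ be as in Theorem~\ref{T:main-lf}, let $u \in N_{U(RG)}(G)$, and
write $\sigma(x) = u^{-1}xu$. We first make the standard reduction to a finite
normal subgroup, cf.\ \cite{JJMR2002}. After multiplying $u$ by an element of
$G$, we may assume that $1 \in \supp(u)$. The group $G$ acts on the finite set
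$\supp(u)$ by $x \mapsto g^{-1}x\sigma(g)$, and the kernel $G_0$ of this action
has finite index. Taking $x = 1$ shows that $\sigma$ is the identity on $G_0$,
and therefore $G_0$ centralizes $\supp(u)$. So each element of $\supp(u)$ has
finitely many conjugates. The normal subgroup $N$ generated by $\supp(u)$ is
then finitely generated, and hence finite.

Projecting the equations $uu^{-1} = u^{-1}u = 1$ onto $RN$ shows that $u$ is a
unit of $RN$. As before, $\sigma(x) \in xN$ for all $x \in G$. So if $F$ is a
finite subgroup of $G$ containing $N$, then $u$ is a unit of $RF$ normalizing
$F$. By Proposition~\ref{P:finite}, the set
\[
A_F = \{n \in N \mid \sigma(x) = n^{-1}xn \text{ for all } x \in F\}
\]
is nonempty. Choose $F$ with $|A_F|$ least. For $x \in G$, the subgroup
$\gen{F,x}$ is finite and $A_{\gen{F,x}} \subseteq A_F$, so equality holds. Thus
any $n \in A_F$ induces $\sigma$ on all of $G$, and $un^{-1}$ is central.
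\end{proof}

\section{Comparing with class-preserving and Coleman automorphisms}\label{S:compare}

An automorphism of a finite group is \emph{class-preserving} if it fixes each
conjugacy class, or equivalently each irreducible character. It is a
\emph{Coleman automorphism} if it agrees on each Sylow subgroup with an inner
automorphism. Automorphisms induced by units of $\ZZ G$ have both properties.
We close by showing that these two properties would not have been enough, and
that the condition involving complex conjugation is needed in
Theorem~\ref{T:main-char}. The phenomenon is due to Hertweck
\cite{Hertweck2001b,Hertweck2001c}, and the semilinear groups below are of the
kind he used.

\begin{example}\label{Ex:one}
Let $q \equiv 1 \pmod 4$ be a prime, and let $M$ be the additive group of
$\FF_{q^2}$. Let $c$ be multiplication by an element of the odd order
$(q+1)/2$, let $i$ be multiplication by an element of $\FF_q$ of order $4$, and
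let $s$ be the Frobenius map. Then
\[
H = \gen{c,s} \times \gen{i},
\]
where $\gen{c,s}$ is dihedral of order $q+1$. Set $X_q = M \rtimes H$, and
define $\psi_q$ to be trivial on $M\gen{c}$ and equal to $-1$ on $i$ and on $s$.
All Sylow subgroups of $X_q$ are abelian, and $Z(X_q) = 1$.

The group $\FF_{q^2}^\times/\FF_q^\times$ is cyclic of order $q+1$. So each
nonzero element of $M$ is carried by a power of $c$ into one of the two
eigenspaces of $s$. Its stabilizer in $H$ contains no nontrivial
multiplication, and is therefore conjugate to $\gen{s}$ or to $\gen{i^2s}$.
Identifying $\Irr(M)$ with $\FF_{q^2}$ by means of the trace form, we see that
the same holds for the stabilizer of each nontrivial $\lambda \in \Irr(M)$.
The stabilizer of the trivial character is $H$. Since $s$, $i^2s$, and $i$ are
negative, every stabilizer $C_H(\lambda)$ has a negative central element. Hence
$\theta\psi_q \neq \theta$ for all $\theta \in \Irr(C_H(\lambda))$, and
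\eqref{E:twist} gives
\[
\chi\psi_q \neq \chi \qquad \text{for all } \chi \in \Irr(X_q).
\]
Thus $k(X_q) = 2k(\ker\psi_q)$, although $\ker\psi_q$ is not a direct factor.
The second half of Theorem~\ref{T:main-char}(b) fails here: if $\chi$ is the
product of an irreducible character of degree $2$ of $\gen{c,s}$ and a faithful
linear character of $\gen{i}$, then $\chi\psi_q = \bar\chi$.
\end{example}

\begin{proposition}
There is a finite solvable group $G$ with abelian Sylow subgroups which has a
class-preserving Coleman automorphism of order $2$ in $\Out(G)$.
\end{proposition}

\begin{proof}
Let $X = X_5 \times X_{13}$, let $\psi$ be the product of $\psi_5$ and
$\psi_{13}$, and set $G = \ker\psi$. Write $i_5$ and $i_{13}$ for the elements
called $i$ in the two factors, and let $\sigma$ be the automorphism of $G$
induced by $i_5$. Its square is inner. If $\sigma$ were inner, then some element
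of $X - G$ would centralize $G$ and hence lie in $Z(X) = 1$. So $\sigma$ has
order $2$ in $\Out(G)$.

By Example~\ref{Ex:one}, we have $\chi\psi \neq \chi$ for all
$\chi \in \Irr(X)$. So every irreducible character of $G$ is $X$-invariant, and
$\sigma$ is class-preserving. The Sylow $3$- and $5$-subgroups of $G$ lie in
$X_5$, where $\sigma$ agrees with conjugation by $i_5i_{13} \in G$. The Sylow
$7$- and $13$-subgroups lie in $X_{13}$ and are centralized by $\sigma$.
Finally, $i_5$ lies in an abelian Sylow $2$-subgroup of $X$, so $\sigma$
centralizes a Sylow $2$-subgroup of $G$. Hence $\sigma$ is a Coleman
automorphism.
\end{proof}

By Theorem~\ref{T:main-ring}, this automorphism is not induced by a unit of
$\ZZ G$.

\begin{remark}
One might hope to combine Theorem~\ref{T:main-ring} with the theorem of
Jackowski and Marciniak by assuming only that $G/O_2(G)$ has abelian Sylow
$2$-subgroups. This is not possible. If $G$ is metabelian with Sylow
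$2$-subgroup $S$, then $[S,S] \leq O_2([G,G]) \leq O_2(G)$. So Hertweck's
metabelian counterexample \cite{Hertweck2001a} satisfies the weaker assumption.
\end{remark}

\end{document}
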